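\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Moriwaki's bound for the dualizing sheaf]
{A short proof of Moriwaki's bound for the self-intersection of the dualizing sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moriwaki showed that, on a stable arithmetic surface of genus $g\geq 2$ over $O_K$, each prime $P$ with reducible geometric fiber contributes at least $\log\#(O_K/P)/6(g-1)$ to the self-intersection of the Arakelov dualizing sheaf. We give a shorter proof, which also doubles the bound.
\end{abstract}

\maketitle

Throughout this note, $O_K$ is the ring of integers of a number field $K$, and $f:X\to\Spec(O_K)$ is a stable curve of genus $g\geq 2$ with smooth generic fiber. Faltings \cite{Fa} proved that $(\omega_{X/O_K}^{Ar}\cdot\omega_{X/O_K}^{Ar})\geq 0$. Strict positivity is a consequence of the Bogomolov conjecture for curves, proved by Ullmo \cite{Ul}. Lower bounds coming from the singular fibers have been obtained by the following methods:
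\begin{enumerate}
\item Weierstrass points. (Burnol \cite{Bu})
\item The admissible pairing and Green functions on reduction graphs. (Zhang \cite{Zh}; see also \cite{Mo2} and \cite{Ci})
\item The Hodge index theorem with a vertical correction term. (Moriwaki \cite{Mo1}; see also K\"uhn and M\"uller \cite{KM}, who, like Sun \cite{Su}, treat surfaces that need not be semistable)
\end{enumerate}
Our aim is a short proof of the main theorem of \cite{Mo1}. That theorem is the following statement with $6(g-1)$ in place of $3(g-1)$.

\begin{theorem}\label{thm:main}
If $P_1,\ldots,P_n$ are distinct maximal ideals of $O_K$ at which the geometric fibers of $f$ are reducible, then
\[
\left(\omega_{X/O_K}^{Ar}\cdot\omega_{X/O_K}^{Ar}\right)\geq
\sum_{i=1}^n\frac{\log\#(O_K/P_i)}{3(g-1)}.
\]
Hence one reducible geometric fiber already gives the lower bound $\log 2/3(g-1)$.
\end{theorem}

\noindent
The global argument is that of \cite[Theorem~5]{Fa} and \cite{Mo1}, and the use of adjunction to produce the number $1/3$ comes from \cite[Lemma~2]{Mo1}. What we change is the correction term. In \cite{Mo1} it is built from a component that must \emph{avoid} a given section. To provide one, the surface is first prepared by a field extension with prescribed inert primes, and then by a ramified quadratic extension that separates components and costs a factor of $2$. We use instead the balls, in the dual graph, around a component of \emph{smallest degree}. Whether the section meets a ball then affects only a sign, and neither preparation is needed. Adding up the contributions of nested balls is the idea behind Nash-Williams's inequality for electrical networks \cite{NW}. Method (2) leads to better numerical bounds than Theorem~\ref{thm:main}, but we use nothing from that theory.

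\bigskip
Let $Y$ be the minimal resolution of $X$, and let $\omega$ be an Arakelov divisor on $Y$ representing $\omega^{Ar}_{Y/O_K}$. The left side of Theorem~\ref{thm:main} is $(\omega\cdot\omega)$. For a finite extension $K'/K$, we denote by $Y'$ and $\omega'$ the same objects for $X\otimes O_{K'}$. As in \cite{Mo1}, when one of two divisors lies in the fiber $Y'_Q$ at a prime $Q$, their intersection number in that fiber is written $\langle\ \cdot\ \rangle$, so that $(\ \cdot\ )=\langle\ \cdot\ \rangle\log\#(O_{K'}/Q)$. We need four standard facts.

\begin{enumerate}
\item[(F.1)] (Resolution, \cite[\S10.3]{Li}.) Let $Q$ lie over $P$ with ramification index $e$. The geometric fiber $Y'_{\overline Q}$ is reduced. It is obtained from $X_{\overline P}$ by inserting a chain of at least $e-1$ rational curves at each node (a node $uv=\pi^t$ receives $te-1$ curves). The sheaf $\omega_{Y'/O_{K'}}$ is the pull-back of $\omega_{X/O_K}$. So $\omega'$ has degree $0$ on the inserted curves and positive degree on the other components, which we call \emph{essential}.

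\item[(F.2)] (Base change and adjunction, \cite{Ar}, \cite{Fa}.) Let $\Gamma$ be a horizontal prime divisor on $Y$ whose function field is contained in $K'$, let $\Gamma'$ be the resulting section of $Y'$, and put $d=[K':K]$. Then
\[
(\omega'\cdot\omega')=d\,(\omega\cdot\omega),\qquad
-(\Gamma'\cdot\Gamma')=(\omega'\cdot\Gamma')=d\,\frac{(\omega\cdot\Gamma)}{\deg(\Gamma_K)}.
\]

\item[(F.3)] (Hodge index theorem, \cite[Theorem~4]{Fa}.) An Arakelov $\QQ$-divisor on $Y'$ of degree $0$ on the generic fiber has self-intersection $\leq 0$.

\item[(F.4)] (Riemann--Roch, \cite[Corollary of Theorem~3]{Fa}.) If $M$ is an Arakelov divisor on $Y$ with $(M\cdot M)>0$ and $\deg(M_K)>0$, then a positive multiple of $M$ is arithmetically linearly equivalent to an effective Arakelov divisor, that is, to a non-negative combination of prime divisors and infinite fibers.
\end{enumerate}

The following lemma supplies the correction term.

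\begin{lemma}\label{lem:local}
Let $Q$ lie over $P$ with ramification index $e$. Suppose that $X_{\overline P}$ is reducible and that its components are defined over $O_{K'}/Q$. Let $\Gamma'$ be a section of $Y'$, and put $D=\omega'-(2g-2)\Gamma'$. Then some $\QQ$-divisor $V_Q$ supported in $Y'_Q$ satisfies
\[
2\langle D\cdot V_Q\rangle+\langle V_Q\cdot V_Q\rangle\geq e/3.
\]
\end{lemma}

\begin{proof}
Choose an essential component $A$ of $Y'_{\overline Q}$ for which $k=\langle\omega'\cdot A\rangle$ is smallest. There are at least two essential components, and their degrees add up to $2g-2$. Hence $1\leq k\leq g-1$.

For $j=1,\ldots,e$, let $Z_j$ be the sum of the components of $Y'_{\overline Q}$ at distance less than $j$ from $A$ in the dual graph. Since $A$ is defined over $O_{K'}/Q$, each $Z_j$ is Galois invariant, and so is a divisor on $Y'$. By (F.1), every other essential component is at distance at least $e$ from $A$, whence $\langle\omega'\cdot Z_j\rangle=k$. We make three observations.
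\begin{enumerate}
\item[(a)] $\langle Z_i\cdot Z_j\rangle=0$ for $i<j$. Indeed, $Z_i$ is disjoint from $Y'_Q-Z_j$, and $\langle Z_i\cdot Y'_Q\rangle=0$.

\item[(b)] $\langle Z_j\cdot Z_j\rangle\geq-(k+2)$. Indeed, $Z_j$ is geometrically reduced and connected, so adjunction gives $\langle Z_j\cdot Z_j\rangle+k=2p_a(Z_j)-2\geq-2$.

\item[(c)] $|\langle D\cdot Z_j\rangle|\geq k$. Indeed, $\langle\Gamma'\cdot Z_j\rangle$ is $0$ or $1$, so $\langle D\cdot Z_j\rangle$ is either $k$ or $k-(2g-2)\leq-k$.
\end{enumerate}
Let $\epsilon_j=\pm1$ be the sign of $\langle D\cdot Z_j\rangle$, and take $V_Q=\frac13\sum_{j=1}^e\epsilon_jZ_j$. By (a), (b) and (c),
\begin{align*}
2\langle D\cdot V_Q\rangle+\langle V_Q\cdot V_Q\rangle
&=\sum_{j=1}^e\left(\frac23\,|\langle D\cdot Z_j\rangle|+\frac19\,\langle Z_j\cdot Z_j\rangle\right)\\
&\geq e\left(\frac{2k}{3}-\frac{k+2}{9}\right)=e\,\frac{5k-2}{9}\geq\frac e3.\qedhere
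\end{align*}
\end{proof}

\bigskip
We now pass to the global statement. Its part (B) is Theorem~\ref{thm:main}, and its part (A) is the height inequality of \cite[Theorem~6]{Mo1}, again with $3$ in place of $6$.

\begin{theorem}\label{thm:global}
With $P_1,\ldots,P_n$ as in Theorem~\ref{thm:main}, put $S=\sum_{i=1}^n\log\#(O_K/P_i)$.
\begin{enumerate}
\item[(A)] Every effective Arakelov divisor $E$ on $Y$ satisfies
\[
\bigl[(\omega\cdot\omega)+S/3\bigr]\deg(E_K)\leq 2g(2g-2)\,(\omega\cdot E).
\]
\item[(B)] $(\omega\cdot\omega)\geq S/3(g-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) Both sides are linear in $E$. If $E$ is a vertical prime divisor or an infinite fiber, the left side vanishes and the right side is non-negative. There remains the case of a horizontal prime divisor $E=\Gamma$.

Take any finite extension $K'$ containing the function field of $\Gamma$ such that the components of each $X_{\overline P_i}$ are defined over the residue fields of $K'$ above $P_i$. (Adjoining enough roots of unity achieves this.) With $\Gamma'$ and $d$ as in (F.2), the divisor $D=\omega'-(2g-2)\Gamma'$ has degree $0$ on the generic fiber, and
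\[
(D\cdot D)=(\omega'\cdot\omega')-2g(2g-2)(\omega'\cdot\Gamma')
=d\left[(\omega\cdot\omega)-2g(2g-2)\frac{(\omega\cdot\Gamma)}{\deg(\Gamma_K)}\right].
\]
Let $V=\sum_QV_Q$, where $Q$ runs over the primes above $P_1,\ldots,P_n$ and $V_Q$ is given by Lemma~\ref{lem:local}. Writing $e_Q$ for the ramification index, we obtain from (F.3)
\[
0\geq(D+V\cdot D+V)\geq(D\cdot D)+\frac13\sum_Qe_Q\log\#(O_{K'}/Q)=(D\cdot D)+\frac{dS}{3}.
\]
The last two displays give (A).

\medskip
(B) Fix an infinite fiber $F$ of $Y$ and a number $\varepsilon>0$. Since $(F\cdot F)=0$ and $(\omega\cdot F)>0$, there is a real number $r$ such that $M=\omega-rF$ has $(M\cdot M)=\varepsilon$. Expanding $(\omega-M\cdot\omega-M)=0$ gives $2(\omega\cdot M)=(\omega\cdot\omega)+\varepsilon$. By (F.4), some $NM$ with $N>0$ is equivalent to an effective Arakelov divisor, of degree $N(2g-2)$ on the generic fiber. For this divisor, (A) reads
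\[
(\omega\cdot\omega)+S/3\leq 2g\,(\omega\cdot M)=g\,(\omega\cdot\omega)+g\varepsilon.
\]
As $\varepsilon$ is arbitrary, $(g-1)(\omega\cdot\omega)\geq S/3$.
\end{proof}

\end{document}
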